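\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\bz}{{\bar 0}}
\newcommand{\bo}{{\bar 1}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\cm}{\operatorname{cm}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Vt}{V^{\mathrm{top}}}
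\numberwithin{equation}{section}

\begin{document}

\title{Graded modules over Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B70; Secondary 17B10, 17B75, 16W50}
\keywords{Group grading, graded module, graded Brauer invariant, Lie superalgebra, colour Lie superalgebra, Clifford algebra}

\begin{abstract}
For an arbitrary finite-dimensional Lie superalgebra graded by an abelian group, over an algebraically closed field of characteristic $0$, we classify the finite-dimensional graded-simple modules in terms of the ungraded simple ones. The inertia group and the graded Brauer invariant of every simple module are computed from its highest weight. The answer is made explicit for all simple Lie superalgebras, and it applies to colour Lie superalgebras.
\end{abstract}

\maketitle

\section{Introduction}

Finite-dimensional graded modules over a semisimple Lie algebra graded by an abelian group are well understood in characteristic $0$. Elduque and Kochetov \cite{EK15} attached to each simple module an inertia group and a graded Brauer invariant, and showed that these data determine the graded-simple modules. The invariants were computed for the simple Lie algebras in \cite{EK15,EKD4,DEK}. The passage between simple and graded-simple modules has been studied for general algebras in \cite{BL,EK17,MZ}, but that theory does not supply the values of the invariants.

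We consider the same problem for Lie superalgebras. Gradings on the classical simple ones are classified in \cite{BDHK,HSK,AKY,HK}. To our knowledge, their graded-simple modules have not been determined, nor has it been decided which simple modules admit a grading. By a theorem of Scheunert \cite{Sch}, the problem is equivalent to that of finding the irreducible representations of colour Lie superalgebras; see \cite{CSV} for the colour analogue of $\mathfrak{sl}(2)$. The method used for semisimple Lie algebras rests on a highest weight line that is canonical up to inner automorphisms. For superalgebras no such line exists in general: Borel subalgebras need not be conjugate, and highest weight spaces need not be one-dimensional.

In this paper we solve the problem for all finite-dimensional Lie superalgebras, simple or not. For $Q(n)$ we use the treatment of its gradings by Bahturin, Dos Santos, Hornhardt and Kochetov \cite{BDHK}. They regard the odd part as a module over the even part, so that, once the even part is graded, Schur's Lemma leaves only a shift $d$ to be determined. This shift has an analogue for any superalgebra $L$. A character $\chi$ of the grading group acts as the product of an inner automorphism, dictated by a Levi subalgebra of $L^\bz$, and a residual automorphism $c_\chi$. On $Q(n)$, the latter is a diagram automorphism multiplied by $\chi(d)$ on the odd part. We prove that a simple module depends on $c_\chi$ only through its action on the highest weight and on a certain quadratic space. The main step is an equivariant isomorphism between a primitive quotient of a solvable Lie superalgebra and a Clifford algebra (Proposition \ref{clifford}).

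This leads to formulas for both invariants (Theorem \ref{main}) and to the classification of graded-simple modules (Corollary \ref{classification}). We then specialize to all simple Lie superalgebras (Theorems \ref{generic}, \ref{queer} and \ref{psl}). The list of ungraded simple modules is taken as given; for simple $L$ it can be found in \cite{Kac,Pen}. The use of commutators in a simply connected group comes from \cite{EK15}. A parallel theory, with a Galois group in place of the character group, is due to Tits \cite{Tits} for reductive groups and to Hayashi \cite{Hay} for quasi-reductive supergroups.

We now fix the conventions. The ground field $\F$ is algebraically closed of characteristic $0$. Lie superalgebras over $\F$ and their modules are finite-dimensional. Let $L=\bigoplus_{g\in G}L_g$ be graded by an abelian group $G$. We assume that $G$ is finitely generated, which is harmless because a graded-simple module is supported on a coset of the subgroup generated by the support of $L$. A character $\chi\in\Gh$ acts on $L_g$ as the scalar $\chi(g)$, and we write $\chi$ also for this automorphism of $L$.

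After replacing $G$ by $G\times\Z_2$, we assume that parity is a function of degree. Thus some $\upsilon\in\Gh$ of order $2$ acts as the parity automorphism. By a \emph{module} $(V,\pi)$ we mean a module over the associative algebra $U(L)$, with no parity imposed; when there is a compatible parity we say \emph{supermodule}. The graded supermodules for the original group are exactly the graded modules for the new one. A grading on a module amounts to a rational action of $\Gh$ such that $\chi\pi(x)\chi^{-1}=\pi(\chi x)$ for $x\in L$. The \emph{shift} $W^{[g]}$ of a graded module $W$ is obtained by giving $W_a$ the degree $ag$. Finally, we write $\cm(a,b)=aba^{-1}b^{-1}$.

\section{Graded-simple modules}

For an automorphism $\alpha$ of $L$, let $V^\alpha=(V,\pi\circ\alpha)$. In this way $\Gh$ acts on the isomorphism classes of simple modules.

\begin{defi}
The \emph{inertia group} of a simple module $V$ is its stabilizer $K_V\subseteq\Gh$. For $\chi\in K_V$, choose $u_\chi\in\mathrm{GL}(V)$ with $u_\chi\pi(x)u_\chi^{-1}=\pi(\chi x)$ for all $x\in L$. By Schur's Lemma, $u_\chi$ is unique up to a scalar, and
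\[
\beta_V(\chi,\psi)=\cm(u_\chi,u_\psi)
\]
is an alternating bicharacter $K_V\times K_V\to\F^\times$. We call it the \emph{Brauer invariant} of $V$.
\end{defi}

In \cite{EK15} this bicharacter is identified with an element of a graded Brauer group. The subgroup $K_V$ is closed, being the stabilizer of $\ker\pi$. Taking determinants shows that $\beta_V^{\dim V}=1$, so $\rad\beta_V$ has finite index in $K_V$. Put $s_V=[K_V:\rad\beta_V]^{1/2}$. The following form of Clifford theory is known \cite{EK15,EK17}; we include the short proof.

\begin{prop}\label{orbits}
To each finite $\Gh$-orbit of simple modules, say that of $V$, there corresponds a graded-simple module $W(V)$. As a module, it is the direct sum of $s_V$ copies of each member of the orbit. Every graded-simple module is isomorphic to a shift of $W(V)$ for a unique orbit. Moreover, $W(V)^{[g]}\cong W(V)^{[g']}$ if and only if $\chi(g)=\chi(g')$ for all $\chi\in\rad\beta_V$.
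\end{prop}

\begin{proof}
Let $W$ be graded-simple. Its socle is $\Gh$-stable, so $W$ is semisimple, and $\Gh$ permutes the isotypic components transitively. Hence $W$ is induced from the action of $K_V$ on one component $V\otimes M$.

The pairs $(\chi,u_\chi)$, for all choices of $u_\chi$, form a central extension $\widetilde K$ of $K_V$ by $\F^\times$ with commutator $\beta_V$. The space $M$ is a simple rational $\widetilde K$-module on which $a\in\F^\times$ acts as $a^{-1}$. Conversely, each such $M$ gives a graded-simple module by induction, provided the orbit is finite.

The center of $\widetilde K$ is the preimage of $\rad\beta_V$ and is diagonalizable. By the Stone--von Neumann theorem, the modules $M$ have dimension $s_V$ and correspond bijectively to the characters of this center that extend $a\mapsto a^{-1}$. Shifting by $g$ multiplies such a character by the restriction of $g$ to $\rad\beta_V$, and every character of $\rad\beta_V$ is such a restriction.
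\end{proof}

In particular, $V$ admits a compatible grading if and only if $K_V=\Gh$ and $\beta_V=1$. A simple supermodule is either a simple module $V$ with $\upsilon\in K_V$, or $V\oplus V^\upsilon$ with $\upsilon\notin K_V$. In the second case it admits a compatible grading if and only if $[\Gh:K_V]=2$ and $\beta_V=1$. Our task is therefore to compute $K_V$ and $\beta_V$.

\section{Solvable Lie superalgebras}

\subsection{Clifford algebras}

Let $f$ be a nondegenerate symmetric bilinear form on a space $E$ of dimension $e$. The Clifford algebra $\Cl(E)$ is defined by the relations $xy+yx=f(x,y)$. It has one simple module if $e$ is even. If $e$ is odd it has two, and $c\in\mathrm{O}(E)$ interchanges them exactly when $\det c=-1$.

Set $\mathrm{O}'(E)=\mathrm{O}(E)$ for even $e$ and $\mathrm{O}'(E)=\mathrm{SO}(E)$ for odd $e$. Each $c\in\mathrm{O}'(E)$ is the conjugation by an element $\tilde c$ of the Clifford group. We take $\tilde c$ even if $e$ is odd; then it is unique up to a scalar. Thus $\cm(\tilde c,\tilde c')$ is a well-defined element of $\Spin(E)$ lying over $\cm(c,c')$. For $e\le1$ we put $\Spin(E)=\{\pm1\}$.

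\begin{lemma}\label{signs}
Let $c,c'\in\mathrm{O}'(E)$.
\begin{enumerate}
\item If $c$ and $c'$ are the products of the reflections in $v_1,\dots,v_p$ and in $v'_1,\dots,v'_q$, then $\cm(\tilde c,\tilde c')=\cm(v_1\cdots v_p,\,v'_1\cdots v'_q)$.
\item Suppose $c$ and $c'$ are semisimple and commute. Let $p$ and $q$ be the dimensions of their $(-1)$-eigenspaces, and let $r$ be the dimension of the intersection of these eigenspaces. Then $\cm(\tilde c,\tilde c')=(-1)^{pq+r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $e$ is odd, then $p$ is even and $\tilde c=v_1\cdots v_p$. If $e$ is even, then $\tilde c=v_1\cdots v_p\,\omega^p$, where $\omega$ is the volume element. As $\omega$ anticommutes with $E$, the two signs $(-1)^{pq}$ that it produces in the commutator cancel.

(2) Decompose $E$ into orthogonal lines on which $c$ and $c'$ act by signs, and hyperbolic planes whose isotropic lines are common eigenlines with eigenvalues not both $\pm1$. The planes contribute commuting even factors to the lifts. They also contribute even numbers to $p$ and $q$, and nothing to $r$. Products of $p$ and of $q$ vectors of an orthogonal basis, with $r$ vectors in common, commute up to the sign $(-1)^{pq-r}$.
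\end{proof}

\subsection{Simple modules}

Let $\frl$ be a solvable Lie superalgebra, and let $\Lambda(\frl)$ be the space of linear forms on $\frl^\bz$ that vanish on $[\frl^\bz,\frl^\bz]$. For $\lambda\in\Lambda(\frl)$, put
\[
f_\lambda(x,y)=\lambda([x,y])\quad(x,y\in\frl^\bo),\qquad E_\lambda=\frl^\bo/\ker f_\lambda .
\]
A \emph{polarization} for $\lambda$ is a subalgebra $\frp=\frl^\bz\oplus\frp^\bo$ such that $\frp^\bo$ is maximal isotropic for $f_\lambda$. For $a\in\frl^\bz$, let $\theta(a)$ be $-\frac12$ times the ordinary trace of $\ad a$ on $\frl^\bo/\frp^\bo$. Extended by zero to $\frp^\bo$, both $\lambda$ and $\theta$ are characters of $\frp$. We will use the following theorem of Sergeev, which refines a result of Kac \cite{Kac}.

\begin{thm}[\cite{Ser}]\label{sergeev}
Every $\lambda\in\Lambda(\frl)$ has a polarization $\frp$. The supermodule $I(\lambda)=U(\frl)\otimes_{U(\frp)}\F_{\lambda+\theta}$ is simple and, up to parity change, independent of $\frp$. The map $\lambda\mapsto I(\lambda)$ is a bijection from $\Lambda(\frl)$ onto the set of simple supermodules up to isomorphism and parity change. The supermodule $I(\lambda)$ has an odd automorphism if and only if $\dim E_\lambda$ is odd.\qed
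\end{thm}

Let $e=\dim E_\lambda$, and let $\cA_\lambda$ be the image of $U(\frl)$ in $\End I(\lambda)$. Since $\dim I(\lambda)=2^{\lceil e/2\rceil}$, the density theorem shows that $\cA_\lambda$ is a simple superalgebra of dimension $2^e$.

Every simple $\frl$-module $M$ is a module over some $\cA_\lambda$, because $M\oplus M^\upsilon$ is a supermodule. As an $\frl^\bz$-module, $I(\lambda)$ has the same composition factors as the exterior algebra of $\frl^\bo/\frp^\bo$ tensored with $\F_{\lambda+\theta}$. It follows that
\begin{equation}\label{trace}
\lambda(a)=\frac{\tr(a|_M)}{\dim M},\qquad a\in\frl^\bz .
\end{equation}

The elements of $\frl^\bo$ need not satisfy Clifford relations in $\cA_\lambda$, and a group of automorphisms need not preserve any polarization. Nevertheless, the following holds.

\begin{prop}\label{clifford}
Let $R$ be a reductive algebraic group, not necessarily connected, that acts on $\frl$ by automorphisms and fixes $\lambda$. Then the action descends to $\cA_\lambda$, and there is an $R$-equivariant isomorphism of superalgebras $\cA_\lambda\cong\Cl(E_\lambda)$.
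\end{prop}

\begin{proof}
We may assume that $R$ contains the parity automorphism. We will deform $\cA_\lambda$ into $\Cl(E_\lambda)$ and show that the deformation is trivial.

Let $\frl_t$ be $\frl\otimes\F[t]$ with the following bracket. It is unchanged on two odd elements, and it is multiplied by $t^2$ if at least one argument is even. When $t$ is specialized to a nonzero scalar, multiplication by $t$ on the odd part and by $t^2$ on the even part is an $R$-equivariant isomorphism onto $\frl$. In particular, $\frl_t$ is a Lie superalgebra over $\F[t]$.

Fix a polarization $\frp$ for $\lambda$, and induce the character $\lambda+t^2\theta$ from $\frp\otimes\F[t]$ to $\frl_t$. By the PBW theorem, the resulting module $\mathcal I$ is free of finite rank over $\F[t]$. Its fiber at $t\neq0$ is $I(t^{-2}\lambda)$, so the enveloping algebra acts on this fiber through a simple superalgebra of dimension $2^e$.

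At $t=0$, the even part is central and acts by $\lambda$. The subspace $\ker f_\lambda\subseteq\frp^\bo$ kills the generator and anticommutes with $\frl^\bo$, so it acts as zero. Hence the enveloping algebra acts through $\Cl(E_\lambda)$. This action is faithful, because $\Cl(E_\lambda)$ is a simple superalgebra. So the image again has dimension $2^e$.

Let $\cA$ be the image of $U(\frl_t)$ in $\End_{\F[t]}\mathcal I$. The quotient $\End_{\F[t]}\mathcal I/\cA$ has fibers of constant dimension, so it is free. Therefore $\cA$ is a direct summand, and its fibers are the algebras just described. By Theorem \ref{sergeev}, the annihilator of $I(t^{-2}\lambda)$ is $R$-stable for every $t\ne0$. Hence so is the annihilator of $\mathcal I$, and $R$ acts on $\cA$. The fibers at $1$ and $0$ are $\cA_\lambda$ and $\Cl(E_\lambda)$ with their natural actions.

The multiplicity spaces of the simple $R$-modules in $\cA$ are finitely generated torsion-free $\F[t]$-modules, hence free. So $\cA\cong X\otimes\F[t]$ for a finite-dimensional $R$-module $X$. The product of $\cA$ thus defines a morphism from the affine line to the scheme $Y$ of $R$-invariant associative products on $X$.

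We finish with an equivariant version of the usual rigidity argument (cf.\ \cite{Ger}). At a point $B\in Y$, the tangent space of $Y$ consists of the $R$-invariant Hochschild $2$-cocycles of $B$ with values in $B$. The tangent space of the $\mathrm{GL}(X)^R$-orbit consists of the coboundaries of $R$-invariant $1$-cochains. If $B$ is semisimple, then $H^2(B,B)=0$, and the two spaces coincide because $R$ is reductive. So the orbit of $B$ is open in $Y$. All fibers of $\cA$ are semisimple and the affine line is connected, so they lie in a single orbit.
\end{proof}

\section{Arbitrary Lie superalgebras}\label{se:main}

We return to a $G$-graded Lie superalgebra $L$. Since $\Gh$ is reductive, it stabilizes a Levi subalgebra $\frs$ of $L^\bz$ \cite{Mos}. Fix a pinning of $\frs$, that is, a Cartan subalgebra $\frt$, a system of simple roots, and corresponding root vectors. None of these is assumed graded. Let $S$ be the simply connected group of $\frs$, with maximal torus $T$ and center $Z\subseteq T$. The group $S$ acts on $L$, by $\Ad$, and on every module.

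\subsection{Highest weights}

Let $h\in\frt$ be the element on which all simple roots take the value $2$, and let $\frl$ be the centralizer of $h$ in $L$. Its even part lies in the sum of $\frt$ and the radical of $L^\bz$, so it is solvable. Hence $\frl$ is solvable \cite[\S1.3]{Kac}. The element $h$ acts on any module $V$ semisimply, with integer eigenvalues. Let $\Vt$ be the eigenspace of the largest one.

\begin{lemma}\label{top}
If $V$ is simple, then $\Vt$ is a simple $\frl$-module, and it determines $V$ up to isomorphism.
\end{lemma}

\begin{proof}
Write $L=L^-\oplus\frl\oplus L^+$ according to the sign of the eigenvalues of $\ad h$. Then $L^+$ kills $\Vt$. If $M$ is a nonzero $\frl$-submodule of $\Vt$, then $V=U(L^-)M$ by the PBW theorem, so $M=\Vt$. The module induced from the $(\frl\oplus L^+)$-module $\Vt$ has a unique maximal submodule, namely the sum of all submodules with zero component in the top eigenspace of $h$. The corresponding quotient is $V$.
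\end{proof}

\begin{defi}
The \emph{highest weight} of a simple module $V$ is the form $\lambda\in\Lambda(\frl)$ given by \eqref{trace} for $M=\Vt$. We denote by $\Lambda^+$ the set of all highest weights.
\end{defi}

Thus $\lambda\in\Lambda^+$ belongs to a single simple module if $\dim E_\lambda$ is even. Otherwise it belongs to two, $V$ and $V^\upsilon$.

\subsection{Residual automorphisms}

Each $\chi\in\Gh$ can be written as
\[
\chi=\Ad(g_\chi)\,c_\chi,\qquad g_\chi\in S,
\]
where $c_\chi$ is an automorphism of $L$ whose restriction to $\frs$ is a diagram automorphism $\tau_\chi$ preserving the pinning. The map $\chi\mapsto\tau_\chi$ is a homomorphism, and $g_\chi$ is unique modulo $Z$. We fix a choice, with $g_\upsilon=1$.

The automorphism $c_\chi$ fixes $h$, so it acts on $\frl$. The torus $T$ acts trivially on $\Lambda(\frl)$, so $\lambda\mapsto\lambda\circ c_\chi$ does not depend on the choice of $g_\chi$ and defines an action of $\Gh$. Put
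\[
z(\chi,\psi)=g_\chi\,\tau_\chi(g_\psi)\,\tau_\psi(g_\chi)^{-1}g_\psi^{-1}.
\]
This is the commutator of $(g_\chi,\tau_\chi)$ and $(g_\psi,\tau_\psi)$ in the semidirect product of $S$ with the group of diagram automorphisms. It lies in $Z$, since $\chi$ and $\psi$ commute on $\frs$. Note that it is computed from the grading on $\frs$ alone.

Let $V$ be simple and let $\chi,\psi\in K_V$. Write $u_\chi=\pi(g_\chi)w_\chi$. Then $w_\chi$ implements $c_\chi$, so $w_\chi\pi(g)w_\chi^{-1}=\pi(\tau_\chi g)$ for $g\in S$. Moving all elements of $S$ to the left in $\cm(u_\chi,u_\psi)$, we get
\begin{equation}\label{key}
\beta_V(\chi,\psi)=\pi(z(\chi,\psi))\,\cm(w_\chi,w_\psi).
\end{equation}
The same calculation with the operators $\chi$ and $\psi$ on $L$ gives
\begin{equation}\label{keyL}
\Ad(z(\chi,\psi))=\cm(c_\chi,c_\psi)^{-1}.
\end{equation}

Apply \eqref{key} to the simple $\frs$-module of highest weight $\mu$ and evaluate on the highest weight line. We recover the invariant of \cite{EK15}:
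\[
\beta^\frs_\mu(\chi,\psi)=\mu(z(\chi,\psi))
\]
for $\chi,\psi$ such that $\tau_\chi$ and $\tau_\psi$ fix $\mu$.

\subsection{The invariants of a simple module}

Fix $\lambda\in\Lambda^+$ and put $E=E_\lambda$. The torus $T$ acts on $E$ through $\mathrm{SO}(E)$. Let
\[
\widetilde T=\{(a,y)\in T\times\Spin(E)\mid a\text{ and }y\text{ act in the same way on }E\}.
\]
If $c_\chi$ fixes $\lambda$ and acts on $E$ by an element of $\mathrm{O}'(E)$, we write $\tilde c_\chi$ for the lift of that element. By \eqref{keyL}, any two such characters give an element
\[
\tilde z(\chi,\psi)=\bigl(z(\chi,\psi),\,\cm(\tilde c_\chi,\tilde c_\psi)^{-1}\bigr)\in\widetilde T .
\]

\begin{thm}\label{main}
Let $L$ be a finite-dimensional Lie superalgebra graded by an abelian group $G$. Let $V$ be a simple $L$-module of highest weight $\lambda$, and let $E=E_\lambda$.
\begin{enumerate}
\item The group $K_V$ consists of the $\chi\in\Gh$ such that $\lambda\circ c_\chi=\lambda$ and, in case $\dim E$ is odd, $\det(c_\chi|_E)=1$.
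\item There is a unique character $\tilde\lambda$ of $\widetilde T$ with differential $\lambda|_\frt$ and with $\tilde\lambda(1,-1)=-1$. For all $\chi,\psi\in K_V$,
\[
\beta_V(\chi,\psi)=\tilde\lambda\bigl(\tilde z(\chi,\psi)\bigr).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Since $S$ acts on $V$, we have $V^\chi\cong V^{c_\chi}$. The top space of this module is the twist of $\Vt$ by $c_\chi$, so its highest weight is $\lambda\circ c_\chi$. Hence the stabilizer $K'$ of $\lambda$ in $\Gh$ is the stabilizer of the set $\{V,V^\upsilon\}$. It is a closed subgroup containing $K_V$.

Let $R$ be the stabilizer of $h$ in the group $\Ad(S)K'$ of automorphisms of $L$. As $h$ is regular in $\frs$, we have
\begin{equation}\label{R}
R=\bigcup_{\chi\in K'}\Ad(T)\,c_\chi .
\end{equation}
This group is an extension of a diagonalizable group by the torus $\Ad(T)$. So it is reductive and consists of semisimple elements. It acts on $\frl$ and fixes $\lambda$. Using Proposition \ref{clifford}, we identify $\cA_\lambda$ with $\Cl(E)$ equivariantly. Then $\Vt$ becomes a simple $\Cl(E)$-module.

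For $\chi\in K'$, this module is isomorphic to its twist by $c_\chi$ if and only if $c_\chi|_E\in\mathrm{O}'(E)$. Together with Lemma \ref{top}, this proves (1).

For $(a,y)\in\widetilde T$, the operators $\pi(a)$ and $y$ on $\Vt$ implement the same automorphism of $\Cl(E)$. By Schur's Lemma,
\begin{equation}\label{torus}
\pi(a)|_{\Vt}=\tilde\lambda(a,y)\,y
\end{equation}
for a character $\tilde\lambda$ of $\widetilde T$, and clearly $\tilde\lambda(1,-1)=-1$. The Lie algebra of $\Spin(E)$ is spanned by commutators in $\Cl(E)$, so it acts on $\Vt$ with trace zero. Differentiating \eqref{torus} and taking traces, we see from \eqref{trace} that the differential of $\tilde\lambda$ is $\lambda|_\frt$. Uniqueness holds because $\widetilde T$ is generated by its identity component and $(1,-1)$.

Finally, let $\chi,\psi\in K_V$. The operator $w_\chi$ commutes with $\pi(h)$, so it preserves $\Vt$. By Schur's Lemma, its restriction is a scalar multiple of $\tilde c_\chi$. Restrict \eqref{key} to $\Vt$ and apply \eqref{torus} to $\tilde z(\chi,\psi)$. We obtain
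\[
\beta_V(\chi,\psi)=\tilde\lambda(\tilde z(\chi,\psi))\,\cm(\tilde c_\chi,\tilde c_\psi)^{-1}\cm(\tilde c_\chi,\tilde c_\psi),
\]
which proves (2).
\end{proof}

The modules $V$ and $V^\upsilon$ lie in the same $\Gh$-orbit. So Proposition \ref{orbits} now gives the classification.

\begin{cor}\label{classification}
The isomorphism classes of graded-simple $L$-modules correspond bijectively to pairs consisting of a finite $\Gh$-orbit in $\Lambda^+$ and a character of $\rad\beta_V$. Here $V$ is a simple module with highest weight in the orbit, and $K_V$ and $\beta_V$ are given by Theorem \ref{main}. The corresponding module has dimension $s_V\,[\Gh:K_V]\dim V$.\qed
\end{cor}

The formula for $\beta_V$ simplifies in several situations. By a \emph{Lagrangian} we mean an isotropic subspace of $E$ of dimension $\frac12\dim E$.

\begin{cor}\label{special}
Let $\chi,\psi\in K_V$.
\begin{enumerate}
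\item Suppose $z(\chi,\psi)$ acts trivially on $E$, and let $\mu$ be any weight of $T$ on $\Vt$. Then $c_\chi$ and $c_\psi$ commute on $E$, and
\[
\beta_V(\chi,\psi)=(-1)^{pq+r}\,\mu(z(\chi,\psi)),
\]
with $p,q,r$ as in Lemma \ref{signs}(2).
\item If $\dim E$ is even, then $\beta_V(\chi,\upsilon)=\det(c_\chi|_E)$.
\item Suppose $E$ has a Lagrangian $E^+$ stable under the group \eqref{R}. Let $\mu$ be $\lambda|_\frt$ plus half the sum of the weights of $\frt$ on $E^+$. Then $\beta_V(\chi,\psi)=\beta^\frs_\mu(\chi,\psi)$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from \eqref{keyL}, \eqref{key} and Lemma \ref{signs}. Part (2) is a special case of it: we have $z(\chi,\upsilon)=1$, $q=\dim E$ and $r=p$, and $(-1)^p=\det(c_\chi|_E)$.

For (3), consider the subspace of $\Vt$ annihilated by $E^+\subseteq\Cl(E)$. It is a line, and it has weight $\mu$ by \eqref{torus}. It is stable under $w_\chi$ and $w_\psi$, so $\mu$ is fixed by $\tau_\chi$ and $\tau_\psi$. Also $\mu$ is dominant, since $L^+$ kills the line. Now evaluate \eqref{key} on it.
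\end{proof}

\section{Simple Lie superalgebras}

We use the classification, notation and root data of \cite{Kac}, and we assume $L^\bo\neq0$. In view of the low-dimensional isomorphisms, the Cartan type superalgebras to be considered are $W(n)$ for $n\ge3$, $S(n)$ for $n\geq4$, $\tilde S(n)$ for even $n\ge4$, and $H(n)$ for $n\ge5$. Their standard filtration $L=L_{(-1)}\supset L_{(0)}\supset\cdots$ is invariant under automorphisms \cite{Kac,Sga}. Throughout, $V$ is a simple module of highest weight $\lambda$, and $E=E_\lambda$.

\subsection{Superalgebras other than $Q(n)$ and $A(n,n)$}

Here the problem reduces to the one solved in \cite{EK15} for $\frs$, at a weight that may differ from $\lambda|_\frt$.

\begin{thm}\label{generic}
Let $L$ be a simple Lie superalgebra other than $Q(n)$ and $A(n,n)$, with any $G$-grading. Then $E$ has a Lagrangian $E^+$ stable under the group \eqref{R}, as described in the proof. Consequently, $K_V$ is the stabilizer of $\lambda$, and $\beta_V$ is the restriction of $\beta^\frs_\mu$ to $K_V$, with $\mu$ as in Corollary \ref{special}(3).
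\end{thm}

\begin{proof}
For $D(2,1;\alpha)$, the eigenvalues of $h$ on $L^\bo$ are $\pm1\pm1\pm1$, so $E=0$.

Let $L$ be any other basic classical superalgebra under consideration. It has a nondegenerate even invariant form, unique up to a scalar, and every automorphism preserves this form. This is clear if the Killing form is nonzero. Otherwise $L=\mathfrak{osp}(2n+2|2n)$ with $n\ge2$. Then automorphisms preserve the ideal $\mathfrak{sp}(2n)$ of $L^\bz$, on which the form is a nonzero multiple of the Killing form of that ideal.

The subalgebra $\frl^\bz$ is a Cartan subalgebra of $L^\bz$. Let $h_\alpha\in\frl^\bz$ be dual to the root $\alpha$. The root spaces are one-dimensional, and $[L_\alpha,L_{-\alpha}]=\F h_\alpha$. So $E$ is the sum of the $L_\alpha$ over the odd roots $\alpha$ with $\alpha(h)=0$ and $\lambda(h_\alpha)\ne0$. The function $\alpha\mapsto\lambda(h_\alpha)$ is $R$-invariant and changes sign with $\alpha$. Choose $P\subset\F^\times$ containing exactly one element of each pair $\pm a$. The sum of those $L_\alpha\subseteq E$ with $\lambda(h_\alpha)\in P$ is the required $E^+$.

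For $P(n)$, the odd part is the sum of two simple $\frs$-modules of different dimensions, each with zero bracket. Both are stable under automorphisms. Their intersections with $\frl$ map onto isotropic subspaces that together span $E$, so each of them is an $R$-stable Lagrangian.

Let $L$ be of Cartan type, with standard decomposition $L=\bigoplus_{j\ge-1}L[j]$. Levi subalgebras are conjugate, so we may assume that $\frs$ is the derived algebra of $L[0]$. The ideal $L^\bz\cap L_{(2)}$ of $L^\bz$ is solvable and contains no trivial $L[0]$-submodule. It therefore lies in $[L^\bz,\rad L^\bz]$ and acts nilpotently on $V$. Hence $\lambda$ vanishes on $\frl^\bz\cap L_{(2)}$.

Now $L^\bo$ is the sum of the $\frs$-submodules $L[-1]$ and $L^\bo\cap L_{(1)}$. The bracket of each with itself lies in $L_{(2)}$. As before, their intersections with $\frl$ map onto Lagrangians of $E$. The second one is $R$-stable, and we take it as $E^+$.
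\end{proof}

For several series no further information about the grading is needed. Let $Z_0$ be the kernel of the action of $Z$ on $L$. By Schur's Lemma, it acts on $V$ by scalars.

\begin{cor}
Let $L$ be one of $\mathfrak{osp}(2m+1|2n)$, $G(3)$, $F(4)$, $P(n)$, $W(n)$, $S(n)$, $\tilde S(n)$. Then $K_V=\Gh$, the function $z$ takes values in $Z_0$, and $\beta_V=\pi\circ z$.

The group $Z_0$ has order $2$ for $\mathfrak{osp}(2m+1|2n)$ with $m\ge1$, for $F(4)$, and for $P(n)$ with $n$ odd. In the remaining cases it is trivial, and every simple module admits a grading compatible with any given grading on $L$.
\end{cor}

\begin{proof}
Let $X$ be $L^\bo$ in the first three cases, the symmetric square in $L^\bo$ for $P(n)$, and $L/L_{(0)}$ for the Cartan types. This is a simple $\frs$-module on which every $c_\chi$ acts. Its highest weight is moved by every nontrivial diagram automorphism. Hence $\tau_\chi=1$, and $c_\chi$ is a scalar on $X$.

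By \eqref{keyL}, $z(\chi,\psi)$ acts trivially on $X$. The weights of $L$ lie in the lattice generated by those of $X$, so the kernel of $Z$ on $X$ is $Z_0$. Its order can be read off from $X$.

In the classical cases $\frl^\bz=\frt$, and $c_\chi$ fixes it pointwise. For the Cartan types, $\lambda$ factors through a subalgebra of $L_{(0)}/L_{(1)}\subseteq\End X$, which $c_\chi$ also fixes pointwise. Now apply Theorem \ref{generic}.
\end{proof}

\subsection{The superalgebra $Q(n)$}

Let $L=Q(n)$, $n\ge2$, so that $\frs=L^\bz=\mathfrak{sl}(n+1)$. There is an isomorphism of $\frs$-modules $L^\bz\to L^\bo$, $x\mapsto\underline x$, such that $[\underline x,\underline y]$ is the traceless part of $xy+yx$. By \cite[Theorem 5.1]{BDHK}, this isomorphism is homogeneous of some degree $d\in G$ with $d^4=1$, and $\tau_\chi\neq1$ if and only if $\chi(d)^2=-1$. Therefore
\begin{equation}\label{shift}
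c_\chi(\underline x)=\chi(d)\,\underline{\tau_\chi(x)} .
\end{equation}

We have $\frl=\frt\oplus\underline\frt$. Write $\lambda=(\lambda_0,\dots,\lambda_n)$ with $\sum\lambda_i=0$. Then $f_\lambda$ is the restriction of the form $2\sum\lambda_ix_iy_i$ to the hyperplane $\sum x_i=0$. If some $\lambda_i$ is zero, then $e=\dim E$ is the number of nonzero $\lambda_i$. Otherwise $e=n$ if $\sum\lambda_i^{-1}\neq0$, and $e=n-1$ if this sum vanishes. We call $\lambda$ \emph{self-dual} if $\lambda_i=-\lambda_{n-i}$ for all $i$. In that case $e$ is even.

\begin{thm}\label{queer}
For $L=Q(n)$, we have
\[
K_V=\begin{cases}
\Gh&\text{if $\lambda$ is self-dual},\\
\{\chi\mid\chi(d)^2=1\}&\text{if $\lambda$ is not self-dual and $e$ is even},\\
\{\chi\mid\chi(d)=1\}&\text{if $e$ is odd},
\end{cases}
\]
and $\beta_V$ is the restriction of $\beta^\frs_\lambda$ to $K_V$.
\end{thm}

\begin{proof}
The nontrivial diagram automorphism fixes $\lambda$ exactly when $\lambda$ is self-dual. If $\tau_\chi=1$, then $c_\chi$ acts on $E$ as the scalar $\chi(d)=\pm1$, by \eqref{shift}. So Theorem \ref{main}(1) gives $K_V$.

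Again by \eqref{shift}, the map $\chi\mapsto c_\chi|_E$ is a homomorphism on $K_V$ that factors through $\chi\mapsto\chi(d)$. Its image is cyclic, so the lifts $\tilde c_\chi$ commute. The torus $T$ acts trivially on $E$, so it acts on $\Vt$ by $\lambda$. Now \eqref{key} gives $\beta_V(\chi,\psi)=\lambda(z(\chi,\psi))$.
\end{proof}

\subsection{The superalgebra $A(n-1,n-1)$}

Let $L=\mathfrak{psl}(n|n)$, $n\ge2$, with the standard pinning of $\frs=\mathfrak{sl}(n)\oplus\mathfrak{sl}(n)$. Then $\frl^\bz=\frt$, and $\frl^\bo$ has a basis consisting of the matrix units $x_i=E_{i,n+i}$ and $y_i=E_{n+i,i}$, $1\le i\le n$. Let $\alpha_i$ be the weight of $x_i$, and put $i'=n+1-i$. Define
\[
a_i=\lambda([x_i,y_i]),\qquad k=\#\{i\mid a_i\ne0\},\qquad \mu=\lambda+\tfrac12\sum_{a_i\neq0}\alpha_i .
\]
The space $E$ is the orthogonal sum of the $k$ hyperbolic planes $\langle x_i,y_i\rangle$ with $a_i\ne0$. In particular, $K_V$ is the stabilizer of $\lambda$.

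Two automorphisms preserving the pinning will be needed. The first, $\sigma$, interchanges the two diagonal blocks and the two off-diagonal blocks, so that $x_i\leftrightarrow y_i$. The second, $\vartheta$, is the negative supertranspose followed by conjugation by $\operatorname{diag}(J,J)$, where $J=\sum_i(-1)^iE_{i'i}$. It sends $x_i\mapsto\pm y_{i'}$ and $y_i\mapsto\pm x_{i'}$, with signs independent of $i$.

Suppose $n\ge3$. Then $L^\bo$ is the sum of two non-isomorphic simple $\frs$-modules. Hence each $c_\chi$ is the product of one of $1,\sigma,\vartheta,\sigma\vartheta$ and an automorphism that is the identity on $\frs$ and acts on these two modules by mutually inverse scalars.

We define a quadratic space $X$ and an integer $m$ as follows. If $n\ge3$ and $\vartheta$ occurs in no $c_\chi$ with $\chi\in K_V$, set $X=\langle x_1,y_1\rangle$ and $m=k$. Otherwise set $X=\langle x_1,y_1\rangle\perp\langle x_n,y_n\rangle$ and $m=k/2$. The basis vectors are isotropic, with $f(x_1,y_1)=1$ and $f(x_n,y_n)=-1$.

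For $\chi,\psi\in K_V$, the automorphisms $c_\chi$ and $c_\psi$ act on $X$ by isometries. By \eqref{keyL}, their commutator preserves the Lagrangian spanned by the $x$'s in $X$. Let $\xi(\chi,\psi)$ be the scalar by which the commutator of their lifts to $\Cl(X)$ acts on the spinor annihilated by this Lagrangian. It is computed from the grading in a Clifford algebra of dimension $4$ or $16$.

\begin{thm}\label{psl}
For $L=\mathfrak{psl}(n|n)$ and $\chi,\psi\in K_V$, we have
\[
\beta_V(\chi,\psi)=\mu(z(\chi,\psi))\,\xi(\chi,\psi)^m .
\]
\end{thm}

\begin{proof}
When $\dim X=4$, we have $a_{i'}=-a_i$ for all $i$. For $n\ge3$ this follows from the invariance of $\lambda$ under $\vartheta$ or $\sigma\vartheta$, and for $n=2$ from $\sum a_i=0$.

In all cases, then, $E$ is the orthogonal sum of $m$ copies of $X$ with rescaled forms, and each $c_\chi$, $\chi\in K_V$, acts on the copies in the same way. By Lemma \ref{signs}(1), $\cm(\tilde c_\chi,\tilde c_\psi)$ is the product of the $m$ commutators computed in the copies. Indeed, reordering the factors produces a sign raised to the even power $m(m-1)$.

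The line in $\Vt$ annihilated by the $x_i\in\Cl(E)$ has weight $\mu$, and this product acts on it as $\xi(\chi,\psi)^m$. Evaluate \eqref{key} on this line.
\end{proof}

The factor $\xi^m$ cannot be omitted. Let $n\ge3$, let $k$ be odd, and suppose some $\chi\in K_V$ acts as $\sigma$. Then $\beta_V(\chi,\upsilon)=-1$ by Corollary \ref{special}(2), whereas $z(\chi,\upsilon)=1$.

\subsection{Colour Lie superalgebras}

Let $\mathfrak L$ be a finite-dimensional colour Lie superalgebra, defined by a commutation factor $\varepsilon$ on a finitely generated abelian group $G$. Scheunert \cite{Sch} proved that a suitable $2$-cocycle twist of the bracket turns $\mathfrak L$ into a $G$-graded Lie superalgebra $L$, in which the degree $g$ has parity $\varepsilon(g,g)$. Twisting the actions in the same way gives a bijection between the graded modules of $\mathfrak L$ and of $L$. This bijection preserves the underlying graded spaces and the graded submodules. Proposition \ref{orbits} and Theorem \ref{main} therefore yield the following.

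\begin{cor}
The finite-dimensional irreducible graded representations of $\mathfrak L$, and their dimensions, are given by Corollary \ref{classification} applied to $L$.\qed
\end{cor}

If $\mathfrak L$ is simple in the graded sense, then $L$ is the direct sum of isomorphic simple Lie superalgebras permuted by $\Gh$. Its simple modules are the constituents of tensor products of simple supermodules over the summands, so $\Lambda^+$ is known. The space $E$ is the orthogonal sum of the spaces attached to the factors. Permuting these spaces can obstruct gradings in a way that the invariants of $\frs$ do not detect.

\begin{ex}
Let $L=Q(n)\otimes\F[\Z_2^2]$, graded by $\Z_2^2$ and by parity. Then $L$ is the sum of four copies of $Q(n)$, permuted regularly by two characters $\chi$ and $\psi$. Choose the same pinning in all copies, so that we may take $g_\chi=g_\psi=1$ and $z=1$.

Let $V$ have the same highest weight $\nu$ on each copy, and put $e_0=\dim E_\nu$. Then $E$ is the tensor product of $E_\nu$ with the regular representation of $\Z_2^2$, and $K_V=\Gh$. In Corollary \ref{special} we have $p=q=2e_0$ and $r=e_0$. Hence
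\[
\beta_V(\chi,\psi)=(-1)^{e_0},\qquad \beta_V(\chi,\upsilon)=\beta_V(\psi,\upsilon)=1 .
\]
So $V$ admits a compatible grading if $e_0$ is even. If $e_0$ is odd, the smallest graded module containing $V$ is $V\oplus V$.
\end{ex}

\end{document}
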